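# Processing Multi-photon States with Fewer than $2^n$ Cross-Phase Modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many cross-phase modulation (XPM) processes a gate on $n$ single photons needs when the other resources are linear optics, coherent beams and photon counting. The best known schemes for a general unitary operation use $\Theta(2^n)$, which is optimal for exact synthesis with Gaussian measurements. We show that photon counting goes below this bound by an exponential factor. An arbitrary cubic phase on $L$ modes costs only $L$ XPM processes. At any fixed accuracy, this gives a general $(n-1)$-control-1 gate with $O(2^{n/3})$ XPM processes and a general $n$-qubit unitary operation with $O(n^4\,2^{4n/5})$. No ancilla photon, squeezer or postselection is used. We also prove that circuits of comparable brightness without detectors cannot reach either scaling.

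## Introduction

Linear optics can process photonic qubits if it is supplied with ancilla photons and detectors [2]. Weak cross-Kerr nonlinearity offers another route, in which bright coherent beams (qubus beams) carry the interaction between photons [3,4]. The costly element is then the XPM process.

Building on the c-path and merging gates [5], Lin and He [1] realized multi-qubit gates without ancilla photons. They use $2^n+n-3$ XPM processes for a general $(n-1)$-control-1 gate, and $(1+o(1))4^n$ for a general $n$-qubit unitary operation. Their gates rely on photon counting and feed-forward, and the measurement devices are left out of the count.

One can instead move all qubits into a single photon [6,7] and apply the unitary operation with an interferometer [8]. Wei, Liu and Liu [9] recently showed that this takes $O(2^n)$ non-Gaussian gates. They also proved by parameter counting that $\Omega(2^n)$ are necessary for exact synthesis, even with adaptive Gaussian measurements and postselection. To our knowledge, $O(2^n)$ is also the best previous XPM count in the setting of Ref. [1].

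Photon counting is not a Gaussian measurement, and in this paper we use it to lower the exponent. For any error $0<\varepsilon\le1/2$ we obtain the following XPM counts.

1. Every $(n-1)$-control-1 gate with $n\ge3$ takes at most $16\cdot2^{n/3}+2n-18$.
2. Every $k$-control-$m$ gate takes $O(2^k+2^m)$.
3. Every $n$-qubit unitary operation takes $O\big(2^{4n/5}\,n^3\,(n+\log\frac1\varepsilon)\log\frac1\varepsilon\big)$.

The beam amplitudes, the inverse XPM phase, and the numbers of linear elements and counters are polynomial in $2^n/\varepsilon$. With amplitudes of this size and a small fixed error, we show that circuits without detectors need $\Omega(2^{n/2}/\sqrt n)$ XPM processes for the first task and $\Omega(2^n/\sqrt n)$ for the third.

Several ideas come from earlier work. Gottesman, Kitaev and Preskill [10] prepared a cubic phase state by displacing one half of a squeezed pair and counting its photons. Splitting an address into parts to save nonlinear gates goes back to Ref. [11], where it gives a square root. Quadratic phases on oscillators were used for unitary synthesis in Refs. [12,13]. Our reduction of a general unitary operation to controlled blocks follows work on the $T$-count: the block flattening of Ref. [14], the block-sparse products of Liu et al. (described in Ref. [15]), and the dilation and residual correction of Ref. [15]. The new element is a cubic phase gate in which all monomials share the same XPM processes and the feed-forward is linear.

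We first present the element gates, and then build the multi-control gates and the general unitary operation. A comparison and a discussion of feasibility follow. Two proofs are given in the Supplementary Material.

## Element logic gates

The qubits are the polarizations of $n$ photons. We allow passive linear optics, coherent beams, displacements (as in Ref. [4]), ideal photon counters and feed-forward. One XPM process is the gate $e^{i\theta NN'}$ between two modes with photon numbers $N$ and $N'$. The same phase $\theta>0$ is used throughout, and the two polarizations of a path count as different modes.

With its measurements deferred, a scheme is an isometry. It implements $U$ *with error* $\varepsilon$ if it sends every normalized input $\psi$ to within $\varepsilon$ of $U\psi\otimes\Omega$, where $\Omega$ is a fixed state of the discarded systems. Errors of successive gates add.

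### Cubic phase gate

The gate rests on a comparison between coherent states on a circle and on its tangent. For real $w$, put
$$z=(1+iw)e^{-iw}=1+\int_0^w s\,e^{-is}\,ds .$$
Then $|z-1|\le w^2/2$ and $|\mathrm{Im}\,z+w^3/3|\le|w|^5/30$. For $b>0$,
$$\langle be^{iw}|b(1+iw)\rangle=\exp\big(-b^2|z-1|^2/2+ib^2\,\mathrm{Im}\,z\big).$$
Using $2-2e^{-y}\le2y$, we obtain
$$\Big\|\,|b(1+iw)\rangle-e^{-ib^2w^3/3}\,|be^{iw}\rangle\Big\|\le\frac{bw^2}{2}+\frac{b^2|w|^5}{30}.\tag{1}$$

We begin with the example $e^{icx_1x_2x_3}$, where $x_1,x_2,x_3\in\{0,1\}$ are the photon numbers of three modes. Fix a large $b$ and let $\lambda=-(bc)^{1/3}$, with the real cube root.

First, each mode meets a beam $|\alpha\rangle$ in one XPM process, and the beam is displaced by $-\alpha$. For $\alpha=i\lambda/(e^{i\theta}-1)$, the beam ends exactly in
$$e^{i|\alpha|^2x_j\sin\theta}\,|i\lambda x_j\rangle .$$
The prefactor is a linear phase in $x_j$, so a phase shifter on mode $j$ removes it.

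Second, the three beams and a vacuum mode pass through two layers of 50:50 beam splitters. The outputs have amplitudes $iu_1,\dots,iu_4$, where
$$(u_1,u_2,u_3,u_4)=\tfrac\lambda2\,(x_1+x_2+x_3,\;x_1-x_2-x_3,\;-x_1+x_2-x_3,\;-x_1-x_2+x_3).$$
Expanding the cubes gives
$$\sum_l u_l=0,\qquad \sum_l u_l^3=3\lambda^3x_1x_2x_3=-3bc\,x_1x_2x_3 .\tag{2}$$

Third, each output is displaced by $b$. The displacement phases $e^{-ibu_l}$ cancel by Eq. (2). Applying Eq. (1) with $w=u_l/b$, we find
$$\bigotimes_l|b+iu_l\rangle\;\approx\;e^{icx_1x_2x_3}\bigotimes_l|be^{iu_l/b}\rangle .\tag{3}$$

Finally, the four outputs are counted, with results $k_l$. Since $\langle k|be^{iw}\rangle=e^{ikw}\langle k|b\rangle$, the right side of Eq. (3) gives statistics independent of $x$ and leaves the phase $\sum_lk_lu_l/b$. This phase is linear in $x$, and feed-forward to three phase shifters removes it. With the counting deferred, the feed-forward returns each beam on the right side of Eq. (3) to $|b\rangle$. Only the cubic phase remains.

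To bound the error, suppose $|x_j|\le B$ and $|c|\le C$, with $B,C\ge1$. Then $|u_l|\le\frac32(bC)^{1/3}B$. Put $\eta=C^{2/3}B^2b^{-1/3}$. If $\eta\le1$, the right side of Eq. (1) is at most $\frac98\eta+0.26\,\eta^4\le\frac32\eta$. The error in Eq. (3) is therefore at most $6\eta$.

**Many monomials.** Let $f(x_1,\dots,x_L)$ be a real polynomial of degree at most three, with $J$ monomials and coefficients bounded by $C$. Lower degrees are included through a constant variable $x_0=1$, whose beam needs no XPM process.

Each monomial asks for three beams of the form $|i\lambda x_j\rangle$. Let $g_j^2$ be the sum of $\lambda^2$ over all requests for $x_j$. We prepare the single beam $|ig_jx_j\rangle$ with one XPM process, and divide it completely among the requests with beam splitters and phase shifters. Each monomial is then processed as above. The choice
$$b=C^2B^6(12J/\varepsilon)^3\tag{4}$$
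makes the total error $6J\eta$ equal to $\varepsilon/2$, and gives $g_j^2\le3J(bC)^{2/3}$.

**Modes with many photons.** Only the first step used $x_j\in\{0,1\}$. Suppose instead that $x_j=(N_j-\nu_j)/\sigma_j$, with constants $\nu_j$ and $\sigma_j>0$. Take a beam of real amplitude $\alpha=g_j/(\theta\sigma_j)$. The XPM process and a phase shift $-\theta\nu_j$ bring it to $|\alpha e^{i\theta\sigma_jx_j}\rangle$.

If $\theta\sigma_jB\le1$, Eq. (1) shows that this state is within $\theta\sigma_j(g_jB^2+g_j^2B^3)$ of $|\alpha+ig_jx_j\rangle$. A displacement by $-\alpha$ turns the latter into $|ig_jx_j\rangle$, up to a linear phase that we remove. These errors total at most $\varepsilon/2$ when
$$\theta\le\frac{\varepsilon}{2LB^3\max_j\sigma_j(g_j+1)^2}.\tag{5}$$

The whole device is diagonal in $x$, so its error on a superposition is at most its largest error on a basis state. We have proved the following.

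> **Cubic phase gate.** On the subspace where all $|x_j|\le B$, the gate $e^{if(x)}$ is implemented with error $\varepsilon$ by $L$ XPM processes, $4J$ counters and $O(J+L)$ linear elements. The amplitudes and $1/\theta$ are polynomial in $L,B,C,\max_j\sigma_j$ and $1/\varepsilon$. If all variables are photon numbers in $\{0,1\}$, any $\theta\in(0,2\pi)$ can be used.

The XPM count depends on neither $J$ nor $\varepsilon$.

### C-path and merging gates

A photon in $2^w$ modes is a register of $w$ qubits, and every unitary operation on it is linear optics [8]. Doubling the number of modes adds a qubit in the state $|0\rangle$.

A controlled-$Z$ gate between qubits of two photons is the phase $\pi(\sum N)(\sum N')$, where each sum runs over the modes in which the relevant bit is 1. The cubic phase gate implements it with one XPM process per mode in the sums. Hadamard gates turn it into a CNOT.

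A c-path gate is a CNOT from a polarization qubit onto a new path qubit of another photon. If that photon already holds $w$ qubits, the cost is $2^w+1$. The merging gate is the same CNOT applied again. Copying $m-1$ qubits into a photon that starts with only its polarization therefore costs
$$\sum_{w=1}^{m-1}(2^w+1)=2^m+m-3\tag{6}$$
XPM processes. A second CNOT in the opposite direction erases each original, so the qubits can also be *moved* at cost $O(2^m)$.

## Multi-control unitary operations and general unitary operation

### General $(n-1)$-control-1 unitary operation

Divide the qubits into three groups of sizes $m_1,m_2,m_3$, as equal as possible. Copy each group into one of its own photons, choosing the target photon in the group that contains it.

Let $N_i,N'_j,N''_k$ be the photon numbers in the modes of these three photons. For each basis state of the $n$ qubits, exactly one product $N_iN'_jN''_k$ equals 1. An arbitrary diagonal gate is therefore $e^{if}$ with
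$$f=\sum_{i,j,k}\varphi_{ijk}\,N_iN'_jN''_k,\qquad|\varphi_{ijk}|\le\pi .$$
This is one cubic phase gate with $L=\sum_l2^{m_l}$.

Write each controlled single-qubit operation with Euler angles, as a phase times $R_zR_xR_z$. The whole gate then consists of three diagonal gates separated by Hadamard gates on the target polarization. Merging gates undo the copies. By Eq. (6), the number of XPM processes is
$$5\sum_{l=1}^3 2^{m_l}+2n-18\;\le\;16\cdot2^{n/3}+2n-18,\tag{7}$$
since $\sum_l2^{m_l}\le3.2\cdot2^{n/3}$. The scheme works at any fixed $\theta$ and uses $O(2^n)$ counters. For $n=6,9,12$, the left side of Eq. (7) is $54,120,246$, compared with $67,518,4105$ in Ref. [1].

### $k$-control-$m$ unitary operation

Consider $\sum_c|c\rangle\langle c|\otimes V_c$, with $K=2^k$ blocks of dimension $d=2^m$. We copy the controls into one photon with mode occupations $N_c$, and move the targets into another photon with $d$ modes. Let $\hat a_j=(q_j+ip_j)/\sqrt2$ be the annihilation operators of the target modes.

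Diagonalize a block as $V=X\Delta X^\dagger$. Then
$$V=(X\Delta X^{T})(\bar XX^\dagger)$$
is a product of two symmetric unitary matrices. The real and imaginary parts of such a matrix are commuting real symmetric matrices. Each factor therefore equals $e^{2iS}$, with $S$ real symmetric and $\|S\|\le\pi/2$. So $V$ is a product of four matrices $e^{iS}$.

The matrix $e^{iS}$ is the one-photon action of $e^{i\hat a^\dagger S\hat a}$. Up to a phase,
$$e^{i\hat a^\dagger S\hat a}=e^{\frac i2q^T\tan(S/2)\,q}\;e^{\frac i2p^T\sin(S)\,p}\;e^{\frac i2q^T\tan(S/2)\,q}.\tag{8}$$
Indeed, in a real eigenbasis of $S$, both sides rotate each pair $(q_j,p_j)$ by the corresponding eigenvalue. The phase depends only on $c$, and a phase shifter on control mode $c$ removes it. Phase shifts of $\pi/2$ convert $p$ into $q$. It thus suffices to implement twelve gates $e^{if(N,q)}$ with
$$f(N,q)=\tfrac12\sum_cN_c\,q^TT_c\,q,\qquad\|T_c\|\le1 .\tag{9}$$

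This polynomial is cubic in $K+d$ variables. To reach the quadratures, displace each target mode by $\gamma\ge1$, apply the cubic phase gate with $\nu_j=\gamma^2$ and $\sigma_j=\sqrt2\gamma$, and undo the displacement. The variables seen by the gate are the commuting operators
$$Q_j=\frac{(\hat a_j+\gamma)^\dagger(\hat a_j+\gamma)-\gamma^2}{\sqrt2\,\gamma}=q_j+\frac{\hat a_j^\dagger\hat a_j}{\sqrt2\,\gamma}.$$

Two further errors arise. The control sectors are orthogonal, so we may fix $c$. During the twelve ideal gates, the state $\psi$ is a one-photon state transformed by a Gaussian unitary whose symplectic matrix has norm $O(1)$. Each quadrature pulls back to a combination of creation and annihilation operators with a coefficient vector of norm $O(1)$. Hence any product of at most four quadratures, applied to $\psi$, gives a vector of norm $O(1)$, uniformly in $d$.

By Chebyshev's inequality, the part of $\psi$ with some $|Q_j|>B$ has norm $O(\sqrt d/B)$. It contributes at most twice that to the error. Moreover, $f(N,Q)-f(N,q)$ is a sum of $O(d^2)$ such products with coefficients $O(1/\gamma)$. All ideal states are Schwartz functions, so Duhamel's formula gives
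$$\big\|(e^{if(N,Q)}-e^{if(N,q)})\psi\big\|\le\int_0^1\big\|[f(N,Q)-f(N,q)]\,e^{isf(N,q)}\psi\big\|\,ds=O(d^2/\gamma).$$

We take $B=O(\sqrt d/\varepsilon)$ and $\gamma=O(d^2/\varepsilon)$, and finish by returning the qubits to their photons. The gate uses
$$O(K+d)\ \text{XPM processes and}\ O(Kd^2)\ \text{counters}.\tag{10}$$

### General $n$-qubit unitary operation

Equation (10) is most efficient when $K$ and $d$ are comparable. We reduce a general unitary operation $U$ to gates of this shape, with
$$\rho=\lfloor n/5\rfloor,\qquad r=2^\rho,\qquad d=2^{n-2\rho},\qquad r^3\le d .$$
We may assume $n\ge5$ and $\log(1/\varepsilon)\le2^n$. Otherwise, moving all qubits into one photon at cost $O(2^n)$ already meets the claimed bound.

The construction uses $O(n)$ work qubits. We keep three photons empty to serve as large registers, and store all qubits in the modes of the other photons, $O(1)$ per photon. A two-qubit gate then costs $O(1)$ XPM processes, and Eqs. (7) and (10) hold up to constant factors.

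The *block* of a circuit is its matrix between the states in which its work qubits are $|0\rangle$. A block within $\eta$ of a unitary operation implements it with error at most $\sqrt{2\eta}$. We use two results of Ref. [16].

* **Hamiltonian simulation** (Theorem 58). Suppose a circuit with $O(n)$ work qubits has block $M/\Lambda$, with $M$ Hermitian. Then $e^{i\delta M}$ can be implemented with error $\varepsilon'$ by $O(\Lambda|\delta|+\log\frac1{\varepsilon'})$ controlled calls to the circuit or its inverse, with $O(n)$ two-qubit gates per call.
* **Oblivious amplitude amplification** (Theorem 28). Let $R$ be odd, and let a block be within $\eta$ of $\sin(\pi/2R)\,U$. Then $R$ calls to the circuit or its inverse, with $O(R)$ reflections about the work state, give a block within $2R\eta$ of $U$.

#### Coarse approximation of a contraction

Let $A$ be any $2^n\times2^n$ matrix with $\|A\|\le1$. For a string $a$ of $j$ bits, let $P_a$ project the first $j$ qubits onto $a$. Write $\mathsf H$ for the Hadamard gate on all $n$ qubits, and put $\Lambda=5(n+1)$. The first part of the Supplementary Material gives diagonal sign matrices $S_1,S_2$ such that $A'=\mathsf HS_1AS_2\mathsf H$ satisfies
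$$\|P_{a'}A'P_a\|\le\Lambda\,2^{-j/2}\qquad\text{for all }1\le j\le n\text{ and }a,a'\in\{0,1\}^j .\tag{11}$$

Add a flag qubit and define
$$M=|0\rangle\langle1|\otimes A'+|1\rangle\langle0|\otimes A'^\dagger,\qquad M_u=\sum_{a\in\{0,1\}^j}P_{a\oplus u}MP_a\quad(u\in\{0,1\}^j).$$
Each $M_u$ is Hermitian, and $M_u=M_{u0}+M_{u1}$. It has at most one nonzero block in each block row and column, so $\|M_u\|\le\Lambda2^{-j/2}$.

For Hermitian $X$ and $Y$,
$$\|e^{i(X+Y)}-e^{iX}e^{iY}\|\le\tfrac12\|[X,Y]\|\le\|X\|\,\|Y\| .$$
Starting from $e^{i\delta M}$, split every factor in two, $\rho$ times. At level $j$ there are $2^j$ splittings, each with error at most $\delta^2\Lambda^22^{-j-1}$. In lexicographic order, therefore,
$$\Big\|\prod_{s\in\{0,1\}^\rho}e^{i\delta M_s}-e^{i\delta M}\Big\|\le\frac{\rho\,\delta^2\Lambda^2}{2}.\tag{12}$$

Let $F=|0\rangle\langle0|\otimes\mathsf HS_1+|1\rangle\langle1|\otimes\mathsf HS_2$, and set
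$$W_A=F^\dagger\Big(\prod_se^{i\delta M_s}\Big)F,\qquad\Phi(A)=\frac{\langle0|W_A|1\rangle}{i\delta},$$
where the bra and ket refer to the flag. We choose $\delta=2\sin(\pi/2R)$, with $R$ the smallest odd integer for which $\delta\le1/(\rho\Lambda^2+1)$. Thus $R=O(n^3)$.

We have $\langle0|F^\dagger MF|1\rangle=A$ and $\|e^{i\delta M}-1-i\delta M\|\le\delta^2/2$. Equation (12) then gives
$$\|\Phi(A)-A\|\le\frac{\delta(\rho\Lambda^2+1)}2\le\frac12 .\tag{13}$$

#### Realization of the factors

Let $h_{a',a}$ be the $2d\times2d$ block of $M$ between strings $a,a'$ of length $2\rho$. By Eq. (11), $\|h_{a',a}\|\le\Lambda/r$. For each $s$,
$$M_s=\sum_{v\in\{0,1\}^\rho}\sum_a|a\oplus(s,v)\rangle\langle a|\otimes h_{a\oplus(s,v),\,a}.$$
With one more work qubit, the contraction $(r/\Lambda)\,h_{a\oplus(s,v),a}$ is the block of a unitary matrix $V_{v,a}$ of dimension $4d$.

Prepare $\rho$ work qubits in a uniform superposition of $v$. Apply $V_{v,a}$ controlled on $(v,a)$, replace $a$ by $a\oplus(s,v)$, and undo the preparation. The block of this circuit is $M_s/\Lambda$.

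The circuit contains one multi-control gate with $K=r^3\le d$, together with $O(n)$ elementary gates. By Eq. (10), it costs $O(d)$ XPM processes. Since $\Lambda\delta\le1$, the factor $e^{i\delta M_s}$ costs $O(d\log\frac1{\varepsilon'})$.

To control this factor by a qubit, we simulate $|1\rangle\langle1|\otimes M_s$, which only doubles $K$. The gate $F$ consists of a diagonal gate and Hadamard gates, and costs $O(2^{n/3})$. It needs no control, because $F^\dagger F=1$.

#### Correction of the residual

Define $A_0=U$ and $A_{l+1}=2[A_l-\Phi(A_l)]$. By Eq. (13), every $A_l$ has norm at most 1, and
$$U=\sum_{l=0}^{\kappa-1}2^{-l}\Phi(A_l)+2^{-\kappa}A_\kappa .\tag{14}$$

Flip the flag to $|1\rangle$. Prepare an index register with amplitude $2^{-(l+1)/2}$ on each $l<\kappa$, and amplitude $2^{-\kappa/2}$ on $\kappa$. Apply $W_{A_l}$ when the index is $l<\kappa$, and undo the preparation of the index. The index $\kappa$ leaves the flag in $|1\rangle$ and contributes nothing to the block. By Eq. (14), the block is
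$$i\sin(\pi/2R)\,\big(U-2^{-\kappa}A_\kappa\big).$$
Amplitude amplification brings it within $\pi2^{-\kappa}$ of $U$, up to a global phase. For $\kappa=\lceil\log_2(8\pi/\varepsilon^2)\rceil$, the error is at most $\varepsilon/2$.

The circuit contains $2^{O(n)}$ gates. Implementing each with error $\varepsilon'=\varepsilon\,2^{-O(n)}$ adds at most $\varepsilon/2$, and keeps the amplitudes and $1/\theta$ polynomial in $2^n/\varepsilon$.

The dominant cost comes from the $R\kappa r$ factors $e^{i\delta M_s}$. Since $rd\le2\cdot2^{4n/5}$, the number of XPM processes is
$$O\!\Big(R\kappa r\,d\log\tfrac1{\varepsilon'}\Big)=O\!\Big(2^{4n/5}\,n^3\big(n+\log\tfrac1\varepsilon\big)\log\tfrac1\varepsilon\Big).\tag{15}$$
Each multi-control gate uses $O(r^3d^2)=O(4^n/r)$ counters. The total number of counters is thus given by Eq. (15) with $2^{4n/5}$ replaced by $4^n$.

#### Comparison of complexity

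The bound of Ref. [9] concerns exact synthesis, whereas our gates, like those of Ref. [1], have an arbitrarily small error. The following bound shows that allowing this error does not explain the saving.

Consider circuits without detectors, made of linear optics, coherent beams and $t$ XPM processes with arbitrary phases. Let $\mathcal A\ge2$ bound the sum of the moduli of all beam amplitudes and displacements. The second part of the Supplementary Material shows that, for a sufficiently small constant error, some unitary operation requires
$$(t+n)^2\log[\mathcal A(t+n)]=\Omega(4^n).\tag{16}$$
For $(n-1)$-control-1 gates the right side is $\Omega(2^n)$. At fixed error our schemes have $\mathcal A=2^{O(n)}$, and this value gives the third row of Table I.

| Scheme | XPM, $(n-1)$-control-1 gate | XPM, general unitary | Detections, general unitary |
|---|---|---|---|
| C-path and merging [1] | $2^n+n-3$ | $(1+o(1))4^n$ | $O(n2^n)$ |
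| Single-photon encoding [9] | $O(2^n)$ | $\Theta(2^n)$ | none |
| Lower bound without detectors | $\Omega(2^{n/2}/\sqrt n)$ | $\Omega(2^n/\sqrt n)$ | none |
| Cubic phase gates | $\le16\cdot2^{n/3}+2n-18$ | $O(n^4\,2^{4n/5})$ | $O(n^4\,4^n)$ |

**Table I.** Resources at fixed error. The last two rows are the results of this paper.

## Discussion on feasibility

These results concern the ideal single-mode model of XPM, whose physical limitations are well known [18]. The $k$-control-$m$ gate also applies XPM between two bright modes, as the detection module of Ref. [1] does, and needs the very small phase of Eq. (5).

The saving is paid for with counters and brightness. As in Ref. [1], counters are not charged as XPM processes. They must be direct detectors, since building each one from an XPM module would cancel the gain.

The amplitude in Eq. (4) is large, and the gate is sensitive to loss. If a fraction $\xi$ of each counted beam is lost, two basis states lose coherence by the factor $\exp[-\xi\sum_l(u_l-u'_l)^2/2]$. In addition, the polynomial factor in Eq. (15) means that it improves on single-photon encoding only for large $n$. The schemes therefore establish what the model allows, and are not proposals for present experiments.

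## Conclusion

Displaced photon counting lets $L$ XPM processes support order $L^3$ independent phases, while a circuit without detectors has only order $L^2$ effective parameters. This lowers the XPM count from $2^n$ to $O(2^{n/3})$ for a general $(n-1)$-control-1 gate. For a general unitary operation, it lowers the count from $4^n$ in Ref. [1], and $2^n$ in later work, to $2^{4n/5}$ up to polynomial factors.

We have not proved matching lower bounds for schemes with counters. Counting the coefficients of cubic phases suggests $2^{2n/3}$ as the next target for a general unitary operation.

## Supplementary Material

### Flattening at all block sizes

We prove Eq. (11) by adapting the argument of Ref. [14] to contractions and to all block sizes at once. For fixed $d_1\times d_2$ matrices $Z_x$ and independent uniform signs $\epsilon_x$, Tropp's inequality [17] states that
$$\Pr\Big\{\Big\|\sum_x\epsilon_xZ_x\Big\|\ge\tau\Big\}\le(d_1+d_2)\,e^{-\tau^2/2\sigma^2},\qquad\sigma^2=\max\Big\{\Big\|\sum_xZ_xZ_x^\dagger\Big\|,\Big\|\sum_xZ_x^\dagger Z_x\Big\|\Big\}.$$
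Let $D=2^n$. For every basis state $x$ and every string $a$ of length $j$, we have $\|P_a\mathsf H|x\rangle\|^2=2^{-j}$.

Choose $S_2$ at random and put $Y_a=AS_2\mathsf HP_a$. Its row $x$ is
$$\langle x|Y_a=\sum_y\epsilon_yA_{xy}\langle y|\mathsf HP_a .$$
For this series $\sigma^2\le2^{-j}\sum_y|A_{xy}|^2\le2^{-j}$. The squared norm of the row thus exceeds $\Lambda2^{-j}$ with probability at most $2De^{-\Lambda/2}$. There are at most $2D^2$ pairs $(x,a)$, and $4D^3e^{-\Lambda/2}<1$. We can therefore fix $S_2$ so that no row exceeds its bound.

Now choose $S_1$ at random. Then $P_{a'}A'P_a=\sum_x\epsilon_xZ_x$, with $Z_x=P_{a'}\mathsf H|x\rangle\langle x|Y_a$, and
$$\sum_xZ_x^\dagger Z_x=2^{-j}Y_a^\dagger Y_a\le2^{-j},\qquad\sum_xZ_xZ_x^\dagger\le\max_x\|\langle x|Y_a\|^2\le\Lambda2^{-j}.$$
Each inequality in Eq. (11) fails with probability at most $2De^{-\Lambda/2}$. There are at most $2D^2$ of them, so some $S_1$ satisfies them all.

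### Lower bound without detectors

We prove Eq. (16) by making the mode compression of Ref. [9] stable under errors.

Treat each beam as a displaced vacuum, and move all linear elements to the end of the circuit. Each XPM process then acts on two orthonormal combinations of the input modes, with offsets of modulus at most $\mathcal A$. The $2n$ output modes are described in the same way.

These combinations and the $2n$ signal input modes lie in a space of $m=2t+4n$ modes. All other modes stay in the vacuum and do not affect the output. The channel is therefore specified by $O(m^2)$ real parameters, each of size $O(\mathcal A)$.

We next bound the sensitivity to these parameters. Each of the transformed XPM gates has the form $G^\dagger e^{i\theta N_1N_2}G$, where $G$ is a passive map followed by a displacement of length $O(\mathcal A)$. Passive maps and XPM conserve the total photon number $N$ of the $m$ modes. The generator of a unit-speed displacement changes $N$ by one, with matrix elements $O(\sqrt{N+1})$. Along such a displacement,
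$$\Big|\frac d{ds}\big\langle(N+1)^4\big\rangle\Big|=O\big(\langle(N+1)^{7/2}\rangle\big)=O\big(\langle(N+1)^4\rangle^{7/8}\big).$$
So $\langle(N+1)^4\rangle^{1/8}$ grows at most linearly with the length of the displacement. It follows that every intermediate state $\psi$ satisfies $\|(N+1)^2\psi\|\le\mathrm{poly}(m\mathcal A)$.

Suppose two circuits have parameters that differ by at most $\eta$. Nearby orthonormal families extend to nearby unitary matrices. Corresponding passive maps, displacements and XPM gates therefore differ by evolutions whose generators are bounded by $\eta\,\mathrm{poly}(m\mathcal A)\,(N+1)^2$. Replacing the gates one at a time shows that the two channels differ by at most $\eta\,\mathrm{poly}(m\mathcal A)$ in diamond norm on the $n$ qubits. Hence a family of these channels with constant pairwise distance has at most $(m\mathcal A)^{O(m^2)}$ members.

By a volume argument, the operator-norm unit ball of traceless Hermitian $2^n\times2^n$ matrices contains at least $2^{4^n-1}$ matrices $X$ at pairwise distance at least $1/2$. For a small constant $\tau$, the channels of $e^{i\tau X}$ have constant pairwise distance. This is because
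$$e^{-i\tau X}e^{i\tau X'}=1+i\tau(X'-X)+O(\tau^2),$$
and the eigenvalues of $X'-X$ spread over at least $1/2$. Sufficiently accurate implementations of these channels remain separated, which proves Eq. (16).

For $(n-1)$-control-1 gates, choose each controlled operation to be the identity or a bit flip. This gives $2^{2^{n-1}}$ channels, any two of which are perfectly distinguishable, and the same argument applies.
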